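\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb}
\newcommand\LL{{\mathcal L}}
\newcommand\FF{{\mathcal F}}

\title{The loop expansion of the glass crossover is Borel summable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
Stochastic $\beta$-relaxation (SBR) is obtained from the leading loop corrections to Mode-Coupling-Theory by matching two power series order by order. This leaves undetermined the exponentially small terms that decide whether there is dynamical arrest. I prove that, on a hypercubic lattice of any dimension and in the thermodynamic limit, the series is Borel summable at every finite time, above, at and below $T_c$, and that its sum is SBR. An explicit change of variable extends the summation to fluctuations of any strength. For generic parameters the series diverges factorially. The proof rests on the analyticity of the local correlator in a complex neighborhood, of uniform width, of all real fields of separation parameters.}

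\begin{document}
\maketitle

Mode-Coupling-Theory (MCT) accounts for the two-step relaxation of moderately super-cooled liquids and for the power laws observed near the plateau of the correlator \cite{Gotze09}. It also predicts dynamical arrest at a temperature $T_c$ where real systems show only a crossover.

Long-wavelength fluctuations offer an explanation of this discrepancy. Their static effect is described by a quadratic equation with a random source, which in a large system has no real solution \cite{Franz11}. Rizzo \cite{Rizzo14,Rizzo16} treated the dynamical problem by the method of Parisi and Sourlas \cite{Parisi79}. He showed that the most divergent loop corrections are, at each order, those generated by the MCT $\beta$-equation with a Gaussian random separation parameter, a model called stochastic $\beta$-relaxation (SBR). Laudicina, Janssen and Szamel have recently reached the same model from a microscopic diagrammatic theory \cite{Laudicina25}. Numerical solutions of SBR display no arrest and compare well with simulations \cite{RV,Laudicina26}.

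Both derivations identify two formal series, and this does not identify two functions. The difference matters here, because below $T_c$ ergodicity is restored by exponentially rare fluctuations. For instance, take a finite system below $T_c$ and condition all the local separation parameters to be on the glassy side. The new model has the same loop expansion as SBR, and we will see that it is arrested forever. Agreement at all orders therefore cannot by itself exclude the transition. Indeed the cut-off of the MCT singularity has been attributed to effects that no finite order captures \cite{ABL}.

In this work I show that {\it the dynamical loop series is Borel summable and its Borel sum is SBR}. Thus SBR is singled out by the standard criterion of field theory, and can be reconstructed from the perturbative coefficients alone. The result holds with a lattice cut-off, in any dimension and in infinite volume. The identification of the leading diagrams with the expansion of SBR is taken from \cite{Rizzo14,Rizzo16}; it gives the series its meaning and is not used in the proofs.

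Some of the tools are borrowed. Borel summability of a Gaussian average in one variable was characterized in \cite{Lutz99}. Representations of a complex weight by a positive one on two lines are developed in \cite{Salcedo}, and maximum principles of the kind used below are familiar in fractional diffusion \cite{Luchko09}. The main new ingredient is an estimate on the nonlinear dynamics that is uniform over all configurations of the disorder.

In the $\beta$ regime the deviation $g(t)$ of the MCT correlator from the plateau obeys $Q(g)=\sigma$, where $\sigma\propto T_c-T$, $Q(g)=B(g,g)$ and
\begin{align}
B(f,g)&=\frac{d}{dt}(f*g)-\lambda fg \nonumber\\
&=(1-\lambda)fg+\int_0^t[f(t-s)-f(t)]\,g'(s)\,ds .
\label{B}
\end{align}
The star denotes convolution on $[0,t]$. The exponent parameter is taken in the MCT range $1/2\le\lambda<1$. One has $Q(t^{-p})=(\lambda_p-\lambda)t^{-2p}$, where $\lambda_p=\Gamma^2(1-p)/\Gamma(1-2p)$ decreases from $1$ to $0$ on $0\le p<1/2$. The exponent $a$ is fixed by $\lambda_a=\lambda$.

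On the periodic lattice of side $L\ge3$ in $d$ dimensions, or on $\mathbb Z^d$ if $L=\infty$, the SBR equations are
\begin{equation}
Q(g_x)-(Jg)_x+\kappa g_x=h_x .
\label{SBR}
\end{equation}
Here $(Jg)_x=\alpha\sum_{|y-x|=1}g_y$, $|y-x|$ is the graph distance and $\kappa=2d\alpha$, so that $J-\kappa$ is the Laplacian times a stiffness $\alpha\ge0$. The $h_x$ are independent Gaussian variables of mean $\sigma$ and variance $\Delta$. Let $D=t\,d/dt$. A solution on $(0,T]$ means $g_x=t^{-a}+t^az_x$ with $z_x\in C^1(0,T]$ and
\[
|z_x|_T\equiv\sup_{0<t\le T}\,(|z_x|+|Dz_x|)<\infty .
\]
For $L=\infty$ we also require $|z_x|_T$ to grow at most as a power of $\log|x|$.

Consider any product $F=g_{x_1}(t_1)\cdots g_{x_j}(t_j)$ with $0<t_i\le T$, and let $\FF(\Delta)$ be its average over $h$. This includes the correlator and the four-point function. The loop series is the expansion $\sum_nF_n\Delta^n$ of $\FF$ around the MCT solution:
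\begin{equation}
F_n=\frac{1}{2^nn!}\Big(\sum_y\frac{\partial^2}{\partial h_y^2}\Big)^nF\,\Big|_{h\equiv\sigma}.
\label{coef}
\end{equation}
For $L=\infty$, $F_n$ is the limit of this expression, which will be shown to exist.

In the following $c$ and $C$ are positive constants that depend only on $\lambda$. Constants $K$ may also depend on $d,\alpha,\sigma,T$ and $F$, but not on $L$, $n$, $h$ or $\Delta$ unless stated. All may change from line to line. The main result consists of five statements.

i) {\it Eq.~(\ref{SBR}) has a unique solution for all times, for every real $h$ if $L<\infty$ and almost surely if $L=\infty$. Both $\FF$ and $F_n$ converge to their infinite-volume values as $L\to\infty$.}

ii) {\it Let $r=cT^{-2a}\exp(-C\kappa^{1/a}T)$ and $\Delta_0=cr^2$. For all $L\le\infty$, $\FF$ is holomorphic in the half-strip $\Omega=\{{\rm Re}\,\Delta>0,\ |{\rm Im}\,\Delta|<\Delta_0\}$, where}
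\begin{equation}
\Big|\FF-\sum_{j<n}F_j\Delta^j\Big|\le K(1+|\Delta|)^K\Big(\frac{3e}{r}\Big)^{2n}n!\,|\Delta|^n .
\label{rem}
\end{equation}

iii) {\it The Borel transform ${\mathcal B}(u)=\sum_nF_nu^n/n!$ converges near the origin and continues analytically along the whole positive axis. One has}
\begin{equation}
\FF(\Delta)=\frac1\Delta\int_0^\infty e^{-u/\Delta}\,{\mathcal B}(u)\,du
\label{borel}
\end{equation}
{\it for $0<\Delta<2\Delta_0$, and for all $\Delta>0$ if $L<\infty$. If the series is first re-expanded in $\tilde\Delta=\sinh(\pi\Delta/2\Delta_0)$, its Borel sum in $\tilde\Delta$ equals $\FF$ for all $\Delta>0$, also for $L=\infty$.}

iv) {\it For $F=g_0(t)$, any $L\le\infty$, and $(\sigma,\alpha)$ in a dense $G_\delta$ subset of $\mathbb R\times[0,\infty)$, one has $\limsup_n\log|F_n|/\log n!=1$. Thus the series diverges, and the power of $n!$ in (\ref{rem}) is optimal.}

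v) {\it For $F=g_0(t)$, $L=\infty$, $\alpha>0$, $\Delta>0$ and every $\sigma$, the sum of the series tends to $-\infty$ as $t\to\infty$: the correlator leaves the plateau at all temperatures.}

The proof takes several steps, and $L$ is finite until further notice. The first step is the {\it local theory}, where $h$ and $\alpha$ may be complex. By Abel's inversion formula, eq.~(\ref{SBR}) is equivalent to
\begin{gather}
z=P\big[h+2\lambda z+t^a(J-\kappa)z-Q(t^az)\big],\label{int}\\
(Pf)(t)=\frac{\sin\pi a}{2\pi}\int_0^1(1-u)^{a-1}f(tu)\,du .\nonumber
\end{gather}
The operator $P$ commutes with $D$ and has norm less than $1/2$. For functions of the form $t^az$ one has
\begin{equation}
\frac{d}{dt}(f*g)=f'*g,\quad D(f'*g)=Df*g'+f'*Dg .
\label{leib}
\end{equation}
Hence $|t^{-2a}B(t^az,t^aw)|_T\le C|z|_T|w|_T$ for every $T$, and (\ref{int}) is a polynomial equation in a Banach space.

Its linearization is $1-2\lambda P-PR$, with $Rw=t^a(J-\kappa)w-2B(t^az,t^aw)$. Introduce the equivalent norm $\|w\|_\omega=\sup_{t\le T}e^{-\omega t}(|w|+|Dw|)$. Since $\int_0^t(t-s)^{a-1}e^{\omega s}ds\le\Gamma(a)\omega^{-a}e^{\omega t}$,
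\begin{multline}
\|(2\lambda Pw+PRw)_x\|_\omega\le\lambda\|w_x\|_\omega\\
+C\omega^{-a}(|\kappa|+T^a|z_x|_T)\max_{|y-x|\le1}\|w_y\|_\omega .
\label{volt}
\end{multline}
Taking $\omega$ large shows that the linearization is always invertible. The difference of two solutions solves the equation linearized at their midpoint, so solutions are unique. By the implicit function theorem, the set of $(h,\alpha)$ admitting a solution on $(0,T]$ is open, and $z$ is holomorphic on it. This set contains $h=0$, where $z=0$.

If $g$ is a solution and $0<s\le1$, then $s\,g(s^{1/a}t)$ is a solution with parameters $(s^2h,s\alpha)$. Therefore
\[
z(s^{1/a}T;h,\alpha)=s^{-2}z(T;s^2h,s\alpha).
\]
The right-hand side is regular at $s=0$. So $z$ and its derivatives with respect to $h$ are analytic functions of $t^a$ on the closed interval $[0,T^a]$, which justifies the time derivatives taken below.

The second step is to show that {\it for real $h$ every $g_x$ is decreasing and convex}. Site indices will be omitted where possible. Set
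\[
k=-g',\qquad v=tk,\qquad \gamma=g+\frac{\kappa}{2(1-\lambda)} .
\]
By (\ref{B}), the linearization $\LL f=2B(g,f)-(J-\kappa)f$ of (\ref{SBR}) reads
\begin{equation}
\LL f=2\!\int_0^t\![f(t)-f(t-s)]k(s)\,ds+2(1-\lambda)\gamma f-Jf .
\label{L}
\end{equation}
Time-scale invariance gives $DB(f,g)=B(Df,g)+B(f,Dg)$, and hence $\LL v=0$. At small times $v>0$. At the first time at which some $v_x$ vanishes, (\ref{L}) would give $(\LL v)_x<0$. Thus $v>0$ always.

The same argument gives a maximum principle for $f\in C^1(0,T]$:
\begin{equation}
\LL f\ge0,\quad f=o(t^{-a})\ \text{as}\ t\to0\quad\Longrightarrow\quad f\ge0 .
\label{max}
\end{equation}
Indeed for $\epsilon>0$ the function $f+\epsilon v$ is initially positive and cannot have a first zero.

For convexity, start from
\begin{equation}
\frac{d}{dt}(g*g)=g^2(t/2)+2\int_0^{t/2}g(s)g'(t-s)\,ds .
\label{half}
\end{equation}
After an integration by parts, the derivative of the right-hand side is $2g(t/2)g'(t)+2\int_0^{t/2}k(s)[g'(t)-g'(t-s)]ds$. Now $g''>0$ at small times. Differentiating once more, at the first time at which some $g_x''$ vanishes, we find at that site
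\begin{align*}
Q(g)''&=k^2(t/2)-2\!\int_0^{t/2}\!k(s)g''(t-s)\,ds-2\lambda k^2(t)\\
&\le-[k(t/2)-k(t)]^2+(1-2\lambda)k^2(t)<0 .
\end{align*}
We used $k(s)\ge k(t/2)$ in the integral, and $\lambda\ge1/2$. But (\ref{SBR}) gives $Q(g)''=Jg''\ge0$ there, a contradiction.

The third step is to control the {\it local scale of the solution}, with constants independent of $h$. Define
\[
V=\int_0^tv\,ds=\int_0^t[g(s)-g(t)]\,ds,\qquad m=\frac Vt,
\]
and $M=|\gamma|+m$. Functions written without an argument are evaluated at $t$. Since $k$ decreases and $V$ increases, $v\le2m$ and $m(s)\le(t/s)m$ for $s\le t$. For $t/2\le s\le t$ it follows that
\begin{equation}
v(s)\le4m,\quad k(s)\le 8m/t,\quad g(s)-g(t)\le2m .
\label{elem}
\end{equation}
In terms of $\gamma$, eq.~(\ref{SBR}) becomes
\begin{equation}
Q(\gamma)=(1-\lambda)\gamma^2-A=h+J\gamma-\frac{\kappa^2}{4(1-\lambda)},
\label{gam}
\end{equation}
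where $A=\int_0^t[g(t-s)-g(t)]k(s)ds$. Splitting this integral at $t/2$ and using (\ref{elem}) gives $0\le A\le16m^2$. The right-hand side of (\ref{gam}) does not increase in time, so
\begin{equation}
Q(\gamma)(u)\ge-16\,m^2(t)\qquad(u\le t).
\label{Qlow}
\end{equation}

Convolution with $t^{\nu-1}$, $0<\nu\le1$, commutes on $v$ with every term of $\LL=2\frac{d}{dt}(g*\cdot)-2\lambda g-J+\kappa$ except $-2\lambda g$. No boundary term appears, because $g*v=O(t^{1-2a})$. Hence
\begin{align}
\LL(t^{\nu-1}*v)&=2\lambda\int_0^t(t-s)^{\nu-1}[g(s)-g(t)]v(s)\,ds\nonumber\\
&\ge\lambda t^{\nu-1}\!\int_0^t[g(s)-g(t)]^2ds\ge\lambda t^\nu m^2,
\label{super}
\end{align}
by integration by parts and the Cauchy--Schwarz inequality. In particular $\LL V\ge0$. By (\ref{elem}), $\int_0^t[V(t)-V(t-s)]k(s)ds\le6mV$, so (\ref{L}) implies
\begin{equation}
(1-\lambda)\gamma\ge-6m,\qquad\text{hence}\quad\gamma\ge M-Cm .
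\label{glow}
\end{equation}

Fix $p$ with $a<p<\min(2a,1/2)$. I claim that
\begin{equation}
M\ge ct^{-a},\qquad M(s)\le C(t/s)^pM\quad(s\le t).
\label{M}
\end{equation}
Both follow from a barrier argument. Let $\ell$ be positive and non-increasing on $(0,t]$, with $\ell<\gamma$ on $(0,s]$ and $Q(\ell)\le-c\,\ell^2(t)$ on $[s,t]$. Then $\ell(t)\le CM$. This is clear if $\ell$ stays below $\gamma$. Otherwise, at the first contact time $u$, eq.~(\ref{B}) gives $Q(\gamma)-Q(\ell)=B(\gamma-\ell,\gamma+\ell)\le0$, and (\ref{Qlow}) yields $c\,\ell^2(t)\le16m^2$.

The barrier $\ell(u)=\frac12[u^{-a}-(2t)^{-a}]$ is below $\gamma$ at small $u$ and has $Q(\ell)\le-\frac14(1-\lambda)(2t)^{-2a}$ on $(0,t]$. This proves the first bound in (\ref{M}).

For the second, let $\ell_0(u)=\min(1,u^{-p})$. Rescaling and monotone convergence in (\ref{B}) show that $u^{2p}Q(\ell_0)\to\lambda_p-\lambda<0$ as $u\to\infty$. So $Q(\ell_0)\le-c\,\ell_0^2$ for $u\ge u_0$, with $u_0\ge1$ depending only on $\lambda$. If $\gamma(s)>0$, the barrier $\frac12\gamma(s)\ell_0(u_0u/s)$ gives $\gamma(s)\le C(t/s)^pM$. Since $\gamma(s)\ge\gamma(t)\ge-M$, the same bound holds for $|\gamma(s)|$. It then holds for $m(s)=s^{-1}\int_0^s\gamma-\gamma(s)$, and (\ref{M}) is proved.

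The fourth step is to construct {\it a positive function $N$ with $\LL N\ge cMN$}. It will measure the response of the system in frozen and liquid regions alike. Let $\psi=t^ae^{\mu t}$ at every site, and $I=\int_0^t(1-e^{-\mu s})k(s)ds$. Then
\[
M+2I\ge c\mu^a .
\]
For $\mu t\le1$ this is (\ref{M}). For $s=1/\mu<t$ we have $2I\ge m(s)+g(s)-g(t)$, so $M+2I\ge M(s)$ and (\ref{M}) applies again. Choose $\mu=C\kappa^{1/a}$ with $C$ large. From (\ref{L}) and (\ref{glow}),
\begin{equation}
\frac{\LL\psi}{\psi}\ge2I+2(1-\lambda)\gamma-\kappa\ge(1-\lambda)M-Cm .
\label{psi}
\end{equation}

To compensate the last term, let $U=t^{2a-1}*v$. By (\ref{elem}), $t^{2a}m\le U\le Ct^{2a}m$. By (\ref{L}) and (\ref{super}), $\LL(e^{\mu t}U)\ge e^{\mu t}\LL U\ge\lambda e^{\mu t}t^{2a}m^2$. Put $W=\epsilon\psi+e^{\mu t}U$ and $\chi=1+t^am$. For a small $\epsilon$ depending only on $\lambda$,
\[
\LL W\ge e^{\mu t}\,[\,\epsilon c-\epsilon Ct^am+\lambda(t^am)^2\,]\ge ce^{\mu t}\chi^2 .
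\]
Since $W$ lies between two multiples of $e^{\mu t}t^a\chi$, we get $\LL W/W\ge cm$.

Now take $N=W^\theta\psi^{1-\theta}$. Apply the weighted arithmetic--geometric mean inequality to the ratios $N_x(t-s)/N_x(t)$ and $N_y(t)/N_x(t)$ in (\ref{L}). If $\theta<1$ is fixed close enough to $1$, this gives
\begin{equation}
\frac{\LL N}{N}\ge\theta\frac{\LL W}{W}+(1-\theta)\frac{\LL\psi}{\psi}\ge cM .
\label{N}
\end{equation}

The function $N$ lies between two multiples of $e^{\mu t}t^a\chi^\theta$, so $MN\ge c$. Moreover, with $\beta=2a-p>0$ and $s\le t$,
\begin{align}
N(s)&\le C(t/s)\,N,\label{Na}\\
N(s)&\le C(s/t)^\beta\,e^{\mu t}t^{2a}M,\label{Nb}\\
m\,N(s)&\le C(s/t)^\beta\,MN .\label{Nc}
\end{align}
The first bound follows from $\chi(s)\le(t/s)\chi$. For the others, (\ref{M}) gives $\chi(s)/\chi\le C(t/s)^{p-a}t^aM/\chi$. The right-hand side is bounded below by a positive constant, so it also bounds $(\chi(s)/\chi)^\theta$ up to a factor $C$. Thus $N(s)\le C(s/t)^\beta Nt^aM/\chi$. Eqs.~(\ref{Nb}) and (\ref{Nc}) follow from $N/\chi\le Ce^{\mu t}t^a$ and $t^am\le\chi$.

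We can now prove the central estimate: {\it the solution exists on $(0,T]$ and is holomorphic in the whole tube $\max_x|{\rm Im}\,h_x|<r$}. Around a given real solution introduce the norms
\[
\|w\|=\sup_{x,\,t\le T}\frac{|w|+|Dw|}{N},\qquad
\|f\|'=\sup_{x,\,t\le T}\frac{|f|+|Df|}{MN}.
\]
They will be used on functions $w$ such that $t^{-a}w$ is analytic in $t^a$ on $[0,T^a]$, for which $\|w\|$ is finite.

Splitting at $t/2$ and using (\ref{Na}) and (\ref{Nb}), we have
\[
N^2+\int_0^tN(s)N(t-s)\,\frac{ds}{s}\le Ce^{\mu t}t^{2a}MN .
\]
By (\ref{leib}), the left-hand side controls every term of $B$ and $DB$. With $\Theta=e^{\mu T}T^{2a}$,
\begin{equation}
\|B(w_1,w_2)\|'\le C\Theta\,\|w_1\|\,\|w_2\| .
\label{bil}
\end{equation}

We also need the linear estimate
\begin{equation}
\|w\|\le C\|\LL w\|' .
\label{lin}
\end{equation}
It suffices to take $w$ real. Let $f=\LL w$, $A_0=\sup|w|/N$ and $A_1=\sup|Dw|/N$. By (\ref{N}) and the maximum principle, applied to $C\|f\|'N\pm w$, we have $A_0\le C\|f\|'$. The derivative obeys
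\[
\LL Dw=Df+2\int_0^tv(t-s)w'(s)\,ds-2\lambda vw .
\]
The last term is at most $CA_0MN$ in modulus. Split the integral at $\epsilon t$ and $(1-\epsilon)t$, with a new $\epsilon<1/2$.

On $s<\epsilon t$, eqs.~(\ref{elem}) and (\ref{Nc}) bound it by $C\epsilon^\beta A_1MN$. On $s>(1-\epsilon)t$, eqs.~(\ref{Na}) and (\ref{M}) give the bound $CA_1NV(\epsilon t)/t\le C\epsilon^{1-p}A_1MN$. In the middle range integrate by parts. There $|w(s)|\le CA_0N/\epsilon$. Since $k$ decreases, both the supremum and the total variation of $v$ on $[\epsilon t,t]$ are at most $2tk(\epsilon t)\le4m/\epsilon^2$. This range therefore contributes at most $C\epsilon^{-3}A_0MN$. A second use of the maximum principle gives
\[
A_1\le C\|f\|'+C(\epsilon^\beta+\epsilon^{1-p})A_1+C\epsilon^{-3}A_0 ,
\]
and a small $\epsilon$ yields (\ref{lin}).

Replace now $h$ by $h+\zeta\eta$, where $\eta$ is complex and $\max_x|\eta_x|\le1$. For small $\zeta$ the solution is $g+\sum_{n\ge1}\zeta^nw_n$, with
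\[
\LL w_1=\eta,\qquad \LL w_n=-\sum_{j=1}^{n-1}B(w_j,w_{n-j}).
\]
Hence $\|w_1\|\le C$ and $\|w_n\|\le C\Theta\sum_j\|w_j\|\|w_{n-j}\|$. Comparison with the Catalan numbers gives $\|w_n\|\le C(C\Theta)^{n-1}$, so the series converges for $|\zeta|\le r=c/\Theta$. For a fixed $h$ the ratio $N/t^a$ is bounded. The series thus converges in the Banach space of (\ref{int}), and its sum is a solution.

The radius $r$ depends neither on $h$ nor on $L$. Starting from $h=0$ we reach every real $h$ in finitely many steps, and then the whole tube. Since $rN\le Ct^{-a}\chi$, we also obtain, for real $h$ and $|\zeta|\le r$,
\begin{equation}
|g_x(t;h+\zeta\eta)-g_x(t;h)|\le C\,[t^{-a}+m_x(t;h)] .
\label{tube}
\end{equation}

Next we show that {\it large fields far away have little effect}. With $H_x=\sum_y4^{-a|x-y|}|h_y|$ and $h$ real, the claim is
\begin{equation}
|z_x|_T\le K(1+H_x)^{(1+a)/2a}.
\label{growth}
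\end{equation}
The function $e_x(t)=t^{2a}|z_x|_t$ is continuous, non-decreasing and tends to zero with $t$. By (\ref{int}), for some $C_1\ge1$,
\begin{equation}
e_x\le C_1\Big(t^{2a}|h_x|+\kappa t^a\max_{|y-x|\le1}e_y+e_x^2\Big).
\label{ex}
\end{equation}
If $e_y(s)\le1$, convexity gives $k_y(u)\le k_y(s)\le Cs^{-1-a}$ for $u\ge s$. Integrating, $e_y(t)\le C(t/s)^{1+a}$ for $t\ge s$.

Let $s_x$ be the largest $t\le t_0$ with $e_x(t)\le1/2C_1$, where $t_0$ is small and depends only on $\lambda$ and $\kappa$. Suppose $s_x<t_0$, so that $e_x(s_x)=1/2C_1$. If all neighbors have $s_y\ge s_x/2$, then $e_y(s_x)\le C$, and for $t_0$ small (\ref{ex}) forces $s_x^{2a}|h_x|\ge c$. Otherwise move to a neighbor with $s_y<s_x/2$ and repeat. The lattice is finite, so the path stops, at a site $y$ with
\[
c\le s_y^{2a}|h_y|\le4^{-a|x-y|}s_x^{2a}|h_y| .
\]
In all cases $s_x^{-2a}\le K(1+H_x)$. The bound $e_x(T)\le C\max(1,T/s_x)^{1+a}$ now gives (\ref{growth}). Together with (\ref{tube}) it implies, throughout the tube,
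\begin{equation}
|F(h)|\le K\Big(1+\sum_yb_y|h_y|\Big)^K,\qquad\sum_yb_y\le K,
\label{Fbound}
\end{equation}
where $b_y=\sum_i4^{-a|x_i-y|}$.

This also settles the example given at the beginning. For $\sigma>0$ and $L$ finite, conditioning on $h_x>0$ for all $x$ changes $\FF$ by a term exponentially small in $1/\Delta$. For such fields $g_x>0$ at all times, because at a first zero the left-hand side of (\ref{SBR}) would be negative.

The {\it thermodynamic limit} can now be taken. On $\mathbb Z^d$, almost surely $|h_y|=O(\sqrt{\log|y|})$. Restrict $h$ to centered boxes of sides $L$ and $L+1$, with periodic boundary conditions. By (\ref{growth}), for both solutions all the norms $|z_y|_T$ are bounded by a power of $\log L$. Within distance $L/4$ of a fixed site $x$, their difference $w$ solves the equation linearized at the midpoint. With $\omega$ a suitable power of $\log L$, eq.~(\ref{volt}) gives $\|w_y\|_\omega\le\frac12\max_{|y'-y|\le1}\|w_{y'}\|_\omega$ in this region. Hence $|w_x|_T\le2^{-L/4}e^{o(L)}$, which is summable in $L$.

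The limit solves (\ref{SBR}) on $\mathbb Z^d$ and satisfies (\ref{growth}). The same iteration proves uniqueness in the stated class. All moments of $H_x$ are bounded uniformly in $L$, so $\FF(\Delta)$ converges for every $\Delta>0$.

We turn to {\it complex values of the variance}. For finite $L$, $\FF$ is the integral of $F$ against a product of Gaussian weights, and is holomorphic for ${\rm Re}\,\Delta>0$. Taking absolute values would cost a factor exponential in the volume. To avoid it we replace each complex Gaussian by a probability measure on the two lines ${\rm Im}\,h=\pm\rho$, with $\rho=r/3$, in the spirit of \cite{Salcedo}.

For this construction rescale to $\rho=1$, center the Gaussian at zero and set $\tau={\rm Im}\,\Delta$. Define real functions $\nu_\pm$, each of integral $1/2$, through their Fourier transforms:
\[
\int e^{iqu}\nu_\pm(u)\,du=\frac{\cos(\tau q^2/2)}{2\cosh q}\pm i\,\frac{\sin(\tau q^2/2)}{2\sinh q}.
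\]
At $\tau=0$ both equal $\nu_0(u)=1/[4\cosh(\pi u/2)]$. For $|\tau|\le1/4$, shift the inversion integral of $\nu_\pm-\nu_0$ to the line ${\rm Im}\,q=-2\,{\rm sign}\,u$. It crosses one pole, at $|q|=\pi/2$, which contributes $O(\tau^2)e^{-\pi|u|/2}$. On the new line the integrand is bounded by $C|\tau|(1+|q|^2)e^{-|{\rm Re}\,q|/2}e^{-2|u|}$. Therefore $|\nu_\pm-\nu_0|\le C|\tau|\nu_0$, and $\nu_\pm>0$ when $|\tau|$ is below an absolute constant. In the original units this condition is $|{\rm Im}\,\Delta|<\Delta_0=cr^2$.

Let $p_\pm$ be the convolution of $\nu_\pm$ with the real Gaussian of variance ${\rm Re}\,\Delta$. These functions are positive on the real axis, entire, and decay exponentially in horizontal strips. The Fourier transform of $p_+(u-i)+p_-(u+i)$ is
\[
e^{-q^2{\rm Re}\,\Delta/2}\,(e^{-q}\hat\nu_++e^{q}\hat\nu_-)=e^{-\Delta q^2/2}.
\]
Shifting contours, for $\varphi$ holomorphic and of polynomial growth on $|{\rm Im}\,u|\le1$ we get
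\begin{equation}
\int\varphi(u)\frac{e^{-u^2/2\Delta}}{\sqrt{2\pi\Delta}}\,du=\sum_\pm\int\varphi(u\pm i)\,p_\pm(u)\,du .
\label{pos}
\end{equation}
The right-hand side is an average over a probability measure. Its $j$-th absolute moment is $O((1+|\Delta|)^{j/2})$, uniformly in $\Omega$.

The sums over sites in (\ref{coef}) must also be bounded independently of the volume. Let $\eta^1,\dots,\eta^n$ be fields of independent random signs, and let $\langle\cdot\rangle$ denote the average over them. Then
\begin{equation}
\Big(\sum_y\frac{\partial^2}{\partial h_y^2}\Big)^nF=\Big\langle\prod_{j=1}^n\frac{\partial^2}{\partial\zeta_j^2}\,F\Big(h+\sum_j\zeta_j\eta^j\Big)\Big\rangle_{\zeta=0}.
\label{signs}
\end{equation}
If all $|{\rm Im}\,h_y|\le\rho$, the polydisc $|\zeta_j|\le\rho/n$ stays inside the tube. By Cauchy's inequality, (\ref{signs}) is at most $2^n(n/\rho)^{2n}$ times a bound of the form (\ref{Fbound}).

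By the heat equation, $2^n\FF^{(n)}(\Delta)$ is the Gaussian average of (\ref{signs}). Apply (\ref{pos}) at each site, then Minkowski's inequality to $\sum_yb_y|h_y|$, and use $n^n\le e^nn!$. The result is
\begin{equation}
|\FF^{(n)}(\Delta)|\le K(1+|\Delta|)^K(e/\rho)^{2n}\,n!^2\qquad(\Delta\in\Omega),
\label{gev}
\end{equation}
uniformly in $L$.

By Vitali's theorem the convergence as $L\to\infty$ extends from the positive axis to $\Omega$, and (\ref{gev}) holds for $L=\infty$. Near the origin each $\FF^{(n)}$ is Lipschitz, uniformly in $L$. So the boundary values $\FF^{(n)}(0)=n!F_n$ converge too. Taylor's formula on the convex set $\Omega$ gives (\ref{rem}). This proves i) and ii).

For iii) we use the Nevanlinna--Sokal theorem \cite{Sokal80}. It states that if $\FF$ is holomorphic in the disc $|\Delta-R|<R$, and its $n$-th remainder there is at most $A^{n+1}n!|\Delta|^n$ for some $A$ and all $n$, then ${\mathcal B}$ converges near zero, continues along the positive axis, and (\ref{borel}) holds in the disc. By ii) it applies with $R=\Delta_0$.

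For finite $L$ it applies with every $R$. Indeed (\ref{gev}) covers the part of the disc near the origin. The rest is relatively compact in ${\rm Re}\,\Delta>0$, where Cauchy's inequality bounds the derivatives.

For any $L\le\infty$, the map $\Delta\mapsto\tilde\Delta$ sends $\Omega$ conformally onto the half-plane ${\rm Re}\,\tilde\Delta>0$, and its inverse is analytic in $|\tilde\Delta|<1$. Bounds of the form $A^{n+1}n!^2$ on derivatives are preserved by analytic changes of variable, by Fa\`a di Bruno's formula. As a function of $\tilde\Delta$, $\FF$ is thus holomorphic in the whole half-plane and obeys such bounds for $|\tilde\Delta|\le1/2$. The preceding argument applies with every $R$, and iii) follows.

The {\it divergence of the series} can be traced back to a single site. By scaling take $t=1$. For $\alpha=0$ write $g(t;h)=t^{-a}G(ht^{2a})$, with $G$ real-analytic and $G(0)=1$. I first show that $G$ is not an entire function of finite order.

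Suppose it is, and let $S(R)=\max_{|h|\le R}|G|$. The function $\log S$ is convex in $\log R$ and bounded by a power of $R$. Hence $S(R+R^{-K})\le KS(R)$ for large $R$, and Cauchy's inequality gives $|G'|\le KR^KS(R)$ on $|h|\le R$. Insert (\ref{half}) in $Q(g)=h$, which holds for complex $h$ by continuation. At $t=1$ this gives
\[
S(R)^2\le KR^K\,S(4^{-a}R)\,S(R).
\]
Iterating, $\log S=O(\log^2R)$, so $G$ has order zero. By (\ref{growth}) it is polynomially bounded on the real axis, and by the Phragm\'en--Lindel\"of theorem it is a polynomial. But $g(t;1)$ is positive and decreasing, so $G(h)=O(\sqrt h)$ as $h\to+\infty$. Thus $G\equiv1$, which contradicts $Q(g)=h$.

Now restore $\alpha$. The spatially constant solution with $h\equiv\sigma$ solves (\ref{SBR}) for every complex $\alpha$. For $\sigma$ in a real compact interval and $|\alpha|\le R$, eq.~(\ref{volt}) bounds the inverse of the linearization uniformly in $L$. The contraction principle then gives a bounded holomorphic solution in a polydisc around $h\equiv\sigma$, with radius and bound independent of $L$. By (\ref{signs}), $F_n$ is holomorphic in $(\sigma,\alpha)$ and $|F_n|\le A^{n+1}n!$ there, for some $A$. Vitali's theorem extends this to $L=\infty$.

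For each integer $j\ge1$ consider the closed set of real $(\sigma,\alpha)$ where $|F_n|\le j^{n+1}n!^{1-1/j}$ for all $n$. Suppose it contains a rectangle $I_1\times I_2$, with $0\notin I_2$. Apply the two-constants theorem in a large $\alpha$-disc slit along $I_2$. It gives $|F_n(\sigma,0)|\le A^{n+1}n!^{1-\epsilon}$ on $I_1$, for some $A$ and $\epsilon>0$.

Since $F_n(\sigma,0)=G^{(2n)}(\sigma)/2^nn!$, we get $|G^{(i)}|\le A^{i+1}i!^{1-\epsilon/2}$ on $I_1$ for even $i$, with a larger $A$. Odd $i$ follow, because on an interval $\sup|f'|$ is bounded by a multiple of $\sup|f|+\sup|f''|$. Then $G$ would be entire of finite order. So each of these closed sets has empty interior, and Baire's theorem together with ii) gives iv).

It remains to prove v), the {\it absence of arrest} anticipated in \cite{Rizzo14}. Monotonicity, (\ref{glow}) and $0\le A\le16m^2$ pass to the limit $L=\infty$. Suppose some $g_x$ stays bounded below. Then it converges, so $m_x\to0$ and $A_x\to0$. By (\ref{gam}) its neighbors have finite limits, and hence all sites do. By (\ref{glow}) and (\ref{gam}), the limits $\bar\gamma_x$ of $\gamma_x$ satisfy
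\[
\bar\gamma_x\ge0,\qquad(1-\lambda)\bar\gamma_x^2\le h_x+(J\bar\gamma)_x .
\]
With $h^+=\max(h,0)$ this gives $\bar\gamma_x\le K(1+h_x^+)+\frac12\max_{|y-x|=1}\bar\gamma_y$. Since $\bar\gamma_y\le\gamma_y(1)$ grows at most as a power of $\log|y|$, we can iterate:
\[
\bar\gamma_x\le Y_x\equiv K\sum_{n\ge0}2^{-n}\Big(1+\max_{|y-x|\le n}h_y^+\Big)<\infty .
\]
Arrest therefore requires $h_x\ge-(JY)_x$ at every site. But $Y$ depends only on $h^+$, and given $h^+$ a negative $h_x$ is still unbounded below. The inequality fails at a given site with positive probability, so by ergodicity it almost surely fails somewhere. Thus $g_x\to-\infty$ for all $x$. Monotone convergence gives the same for the average, which by iii) is the sum of the series.

The scope of the result should be kept in mind. The lattice spacing is fixed, as in numerical work on SBR, and I have not treated the continuum limit. The width $r$ is a lower bound that deteriorates at long times, and no claim is made that it is optimal. The series is that of the most divergent diagrams, so subleading corrections and the $\alpha$ regime are not included. Finally, Borel summability does not exclude that a microscopic liquid has further non-perturbative relaxation channels. It shows that none has to be added to remove the transition.

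In conclusion, the relation between the loop expansion around MCT and SBR is stronger than an equality of coefficients. In any dimension and at any finite time the series, though generically divergent, has an unambiguous Borel sum. That sum is SBR, including the contribution of the rare liquid regions that turn the MCT singularity into a crossover.

\end{document}
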